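\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\ric}{\operatorname{Ric}}

\begin{document}

\title[Compactness of Inner Regions]{A Short Proof of Compactness for Inner Regions of Open Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Gromov-Hausdorff compactness theorem of Perales and Sormani for the $\delta$ inner regions of open manifolds with nonnegative Ricci curvature. It rests on one estimate: on the inner region, the logarithm of the volume of a ball of radius $\delta$ is an $m/\delta$-Lipschitz function of its center. Applied to a union of balls, the same estimate recovers Xu's extension of the theorem, which has no volume hypotheses, and gives an explicit packing bound.
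\end{abstract}

\maketitle

\section{Introduction}

Gromov's Ricci Compactness Theorem provides a Gromov-Hausdorff convergent subsequence for any sequence of closed $m$ dimensional manifolds with nonnegative Ricci curvature and uniformly bounded diameter \cite{Gromov}. Its proof takes a few lines: every ball of radius $\epsilon$ holds a definite share of the total volume, so only boundedly many such balls can be disjoint. In this note we give a proof of nearly the same length for the theorem of Perales and Sormani \cite{PS} on manifolds with arbitrary boundary.

By an open Riemannian manifold we mean a Riemannian manifold, $M$, which consists of interior points and need not be complete. We write $d_M$ for its length metric, $\bar M$ for its metric completion, and $\partial M=\bar M\setminus M$ for its boundary. Nothing is assumed about the regularity of $\partial M$. Gromov's theorem fails for such manifolds, as in this variant of \cite[Example 1.2]{PS}:

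\begin{ex}\label{ex-comb}
Let $M_j$ be the rectangle $(0,1)\times(0,2)\subset\E^2$ with the slits $\{k/j\}\times[1,2)$, $k=1,\dots,j-1$, removed. These flat surfaces have uniformly bounded area and diameter. The centers of the $j$ teeth lie at distance at least $1$ from one another, so no subsequence converges.
\end{ex}

One remedy is to control the curvature of the boundary, as in the work of Kodani, Anderson-Katsuda-Kurylev-Lassas-Taylor, Wong and Knox surveyed in \cite{Perales-survey}. Perales and Sormani instead discard the points near the boundary.

\begin{defn}
For $\delta>0$, the $\delta$ inner region of $M$ is
\be
M^\delta=\{x\in M:\ d_M(x,\partial M)>\delta\},
\ee
which is all of $M$ when $\partial M$ is empty. The intrinsic distance, $d_{M^\delta}(p,q)\in[0,\infty]$, is the infimum of the lengths of piecewise smooth curves from $p$ to $q$ within $M^\delta$. In particular $d_M\le d_{M^\delta}$.
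\end{defn}

Balls, $B_x(r)$, are always open balls in $(M,d_M)$. The result to be proven is \cite[Theorem 1.4]{PS}:

\begin{thm}[Perales-Sormani]\label{main-thm}
Fix $m\in\N$ and $\delta,D,V,\theta>0$. Let $M_j$ be open $m$ dimensional Riemannian manifolds such that
\be
\ric(M_j)\ge0,\qquad \vol(M_j)\le V,\qquad \diam\big(M_j^\delta,d_{M_j^\delta}\big)\le D,
\ee
and suppose there are points $q_j\in M_j^\delta$ with
\be
\vol(B_{q_j}(\delta))\ge\theta\delta^m.
\ee
Then the metric completions of $(M_j^\delta,d_{M_j})$ have a subsequence which converges in the Gromov-Hausdorff sense to a compact metric space.
\end{thm}

The difficulty is that volume comparison is only available for balls which avoid the boundary, and these may be far smaller than $M^\delta$. The proof in \cite[Section 5.3]{PS} shrinks the noncollapsed ball to radius $\epsilon$, subdivides a curve into about $D/\epsilon$ pieces, and passes a volume bound along the resulting chain of balls, doubling each ball in turn. This yields a covering number which is exponential in $1/\epsilon$. Perales observed that running the chain at radius $\delta/2$, and then comparing once more, gives a lower volume bound of order $\epsilon^m$ \cite[Section 2.2]{Perales}. Xu removed both volume hypotheses and allowed a negative lower bound on Ricci curvature \cite[Theorem 1.10]{Xu}, in a paper based on a quantitative Hopf-Rinow theorem which passes from local to global doubling. Another familiar route is to build a graph on a net, as Kanai does \cite{Kanai}, bound its degree and its diameter, and count its vertices.

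Our proof keeps the radius equal to $\delta$ and lets the center vary. A single inclusion of balls shows that
\be\label{idea}
x\mapsto\log\vol(B_x(\delta))\quad\textrm{is $\tfrac m\delta$-Lipschitz on }(M^\delta,d_{M^\delta})
\ee
[Proposition~\ref{prop-lip}]. So no $\delta$ ball centered in $M^\delta$ is collapsed, and Gromov's count applies directly. There is no chain or graph to construct, no auxiliary radius to choose, and no number of steps to track.

The estimate (\ref{idea}) is the infinitesimal counterpart of the chain in \cite{PS}, and comparing nearby balls by inclusion is a standard use of the Bishop-Gromov theorem. What we contribute is the shorter route to Theorem~\ref{main-thm}, together with the observation that the same route leads to Xu's extension when all the balls of a packing are moved at once. For $\ric\ge0$ this bounds the number of disjoint $\epsilon$ balls centered in $M^\delta$ by
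\be
e^{mD/\delta}(\delta/\epsilon)^m,\qquad 0<\epsilon\le\delta,
\ee
with no reference to $V$ or $\theta$ [Theorem~\ref{thm-no-volume}].

Section~\ref{sect-background} states the two classical theorems that we use, and Section~\ref{sect-main} contains the entire proof of Theorem~\ref{main-thm}. Section~\ref{sect-no-volume} treats the extension and is not needed for that proof.

\section{Background}\label{sect-background}

\subsection{Gromov's Compactness Theorem}

A set is called $2\epsilon$-separated if any two of its points are at distance at least $2\epsilon$. The $\epsilon$ balls about the points of such a set are disjoint. If the set is maximal, then the $2\epsilon$ balls about its points cover the space. So the criterion of \cite[Proposition 5.2]{Gromov} (see also \cite[Theorem 7.4.15]{BBI}) may be stated as follows:

\begin{thm}[Gromov]\label{thm-gromov}
Let $X_j$ be nonempty metric spaces of uniformly bounded diameter. Suppose that for every sufficiently small $\epsilon>0$ the $2\epsilon$-separated subsets of the $X_j$ have at most $N(\epsilon)<\infty$ points, where $N(\epsilon)$ does not depend on $j$. Then the completions, $\bar X_j$, are compact, and a subsequence of them converges in the Gromov-Hausdorff sense to a compact metric space.
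\end{thm}

\subsection{Volume Comparison away from the Boundary}

We use the Bishop-Gromov theorem \cite{Gromov}, \cite[Theorem 4.1]{Wei} in its usual local form:

\begin{thm}[Bishop-Gromov]\label{thm-BG}
Let $M$ be an open $m$ dimensional Riemannian manifold with $\ric\ge0$, and let $x\in M^\delta$. Then $0<\vol(B_x(\delta))<\infty$ and
\be\label{BG}
\vol(B_x(r))\ge(r/\delta)^m\,\vol(B_x(\delta))\qquad\forall r\in(0,\delta].
\ee
\end{thm}

Completeness of $M$ is not needed here. A geodesic from $x$ of length at most $\delta$ cannot converge to a point of $\partial M$, so $\exp_x$ is defined on the closed ball of radius $\delta$. By the Hopf-Rinow argument, every point of $B_x(\delta)$ is then reached from $x$ by a minimizing geodesic. The comparison involves only these geodesics.

\section{Inner Regions with Nonnegative Ricci Curvature}\label{sect-main}

In this section we prove (\ref{idea}) and deduce Theorem~\ref{main-thm}.

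\begin{prop}\label{prop-lip}
Let $M$ be an open $m$ dimensional Riemannian manifold with $\ric\ge0$. Then for all $p,q\in M^\delta$,
\be
\big|\log\vol(B_p(\delta))-\log\vol(B_q(\delta))\big|\le\frac m\delta\,d_{M^\delta}(p,q).
\ee
\end{prop}

\begin{proof}
Let $C:[0,L]\to M^\delta$ be any unit speed curve from $p$ to $q$, and set $f(t)=\log\vol(B_{C(t)}(\delta))$. If $h=|s-t|<\delta$, then $B_{C(s)}(\delta)\supset B_{C(t)}(\delta-h)$, so (\ref{BG}) gives
\be
f(t)-f(s)\le m\log\frac{\delta}{\delta-h}\le\frac{mh}{\delta-h}.
\ee
Since $s$ and $t$ may be exchanged, $f$ is locally Lipschitz with $|f'|\le m/\delta$ almost everywhere. Thus $|f(L)-f(0)|\le mL/\delta$, and we take the infimum over $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Let $p\in M_j^\delta$ and $\epsilon\in(0,\delta]$. By (\ref{BG}) and Proposition~\ref{prop-lip},
\be
\vol(B_p(\epsilon))\ \ge\ (\epsilon/\delta)^m\,e^{-mD/\delta}\,\vol(B_{q_j}(\delta))\ \ge\ \theta\,e^{-mD/\delta}\,\epsilon^m.
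\ee
As $\vol(M_j)\le V$, a $2\epsilon$-separated subset of $(M_j^\delta,d_{M_j})$ has at most $Ve^{mD/\delta}/(\theta\epsilon^m)$ points. These spaces have diameter at most $D$, so Theorem~\ref{thm-gromov} applies.
\end{proof}

\section{Inner Regions without Volume Hypotheses}\label{sect-no-volume}

Here we repeat the argument with finitely many centers in place of one. Fix $H\le0$, and let $V_H(r)$ be the volume of a ball of radius $r$ in the complete simply connected $m$ dimensional space of constant curvature $H$. Set
\be
\lambda=V_H'(\delta)/V_H(\delta),
\ee
so that $\lambda=m/\delta$ when $H=0$.

\begin{thm}\label{thm-no-volume}
Let $M$ be an open $m$ dimensional Riemannian manifold with $\ric\ge(m-1)H$ and $\diam(M^\delta,d_{M^\delta})\le D$. If $\epsilon\in(0,\delta]$ and $p_1,\dots,p_N\in M^\delta$ are $2\epsilon$-separated with respect to $d_M$, then
\be\label{packing}
N\le e^{\lambda D}\,\frac{V_H(\delta)}{V_H(\epsilon)}.
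\ee
In particular, any sequence of nonempty inner regions satisfying these hypotheses, with the same $m,H,\delta,D$, has a subsequence whose completions in the restricted metrics converge in the Gromov-Hausdorff sense.
\end{thm}

The last assertion is the first part of \cite[Theorem 1.10]{Xu}.

\subsection{Volume Comparison for Unions of Balls}

Write $T_r(A)=\bigcup_{a\in A}B_a(r)$. The following extension of Theorem~\ref{thm-BG} is classical and is usually attributed to Gromov (compare \cite{Cheeger}). We include a proof because $M$ is not complete.

\begin{lem}\label{lem-union}
Suppose $\ric\ge(m-1)H$ and $A=\{a_1,\dots,a_n\}\subset M^\delta$. Then
\be
\vol(T_r(A))\ge\frac{V_H(r)}{V_H(\delta)}\,\vol(T_\delta(A))\qquad\forall r\in(0,\delta].
\ee
\end{lem}

\begin{proof}
Partition $T_\delta(A)$ into Borel sets $E_i\subset B_{a_i}(\delta)$ by assigning each point to the nearest $a_i$, with ties going to the least index. If $x\in E_i$ and $y$ lies on a minimizing geodesic from $a_i$ to $x$, the triangle inequality gives
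\be
d_M(y,a_k)-d_M(y,a_i)\ge d_M(x,a_k)-d_M(x,a_i)\qquad\forall k,
\ee
so $y\in E_i$. Thus $E_i$ is star-shaped about $a_i$.

In polar coordinates, $(t,u)$, about $a_i$, write the volume element as $\phi(t,u)V_H'(t)\,dt\,du$. Bishop's comparison of volume elements states that $\phi$ is nonincreasing in $t$ up to the cut locus \cite[Section 4]{Wei}. Redefine $\phi$ to be $0$ from the cut locus onward, and outside $E_i$. Since $E_i$ is star-shaped, $\phi(\cdot,u)$ is then nonincreasing on $(0,\delta)$. Its average over $(0,r)$ with respect to $V_H'(t)\,dt$ is therefore at least its average over $(0,\delta)$. Integrating in $u$, we obtain
\be
\vol(E_i\cap B_{a_i}(r))\ge\frac{V_H(r)}{V_H(\delta)}\,\vol(E_i).
\ee
The sets on the left are disjoint subsets of $T_r(A)$, so summing over $i$ proves the lemma.
\end{proof}

\subsection{Moving a Packing to a Point}

We now slide all the centers of a packing to one of them and follow the volume of the union of their $\delta$ balls. Studying unions of moving balls through nearest point cells is familiar from work on the Kneser-Poulsen conjecture, such as \cite{Csikos}. Comparing with the smallest ball of a packing is a device of Gromov's.

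\begin{proof}[Proof of Theorem~\ref{thm-no-volume}]
Number the points so that $B_{p_1}(\epsilon)$ has the least volume among the $B_{p_i}(\epsilon)$. Given $L>D$, choose curves $C_i:[0,L]\to M^\delta$ of speed at most $1$ from $p_i$ to $p_1$, and set
\be
A_t=\{C_1(t),\dots,C_N(t)\},\qquad f(t)=\log\vol(T_\delta(A_t)).
\ee
If $h=|s-t|<\delta$, then $T_\delta(A_s)\supset T_{\delta-h}(A_t)$, so Lemma~\ref{lem-union} gives
\be
f(t)-f(s)\le\log V_H(\delta)-\log V_H(\delta-h)=\lambda h+O(h^2).
\ee
As before, $f$ is locally Lipschitz with $|f'|\le\lambda$ almost everywhere, and hence $f(0)\le f(L)+\lambda L$. Now $T_\delta(A_0)$ contains the $N$ disjoint balls $B_{p_i}(\epsilon)$, while $A_L=\{p_1\}$. Applying Lemma~\ref{lem-union} to this single point, we have
\be
N\vol(B_{p_1}(\epsilon))\le\vol(T_\delta(A_0))\le e^{\lambda L}\vol(B_{p_1}(\delta))
\le e^{\lambda L}\frac{V_H(\delta)}{V_H(\epsilon)}\vol(B_{p_1}(\epsilon)).
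\ee
Letting $L$ decrease to $D$ proves (\ref{packing}). The last assertion follows from Theorem~\ref{thm-gromov}.
\end{proof}

\begin{rmrk}
For fixed $m,H,\delta,D$, the bound (\ref{packing}) has order $\epsilon^{-m}$ as $\epsilon\to0$. This order cannot be improved, as one sees by taking $M$ to be a Euclidean ball of radius $\delta+D/2$.
\end{rmrk}

\end{document}
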